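\documentclass[leqno, 12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\begin{document}

\title{Faithful Traces on Leavitt Path Algebras of Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field with a positive definite involution and $E$ an arbitrary graph. We prove that the Leavitt path algebra $L_K(E)$ has a faithful trace if and only if no cycle of $E$ has an exit, and that the trace can then be chosen linear, minimal, and with values in an extension field of $K$. This removes both hypotheses on the graph from a theorem of Mesyan and Va\v{s}. For traces with values in $K$ itself the answer depends on $K$. We determine the fields for which the no-exit condition suffices for all countable graphs. Over $\R$ and $\C$ we characterize, by counting paths, the graphs that give rise to a faithful scalar-valued trace, and we show that no Borel condition on the graph can do so.
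\end{abstract}

\maketitle

\section{Introduction}

A trace on a ring with involution is \emph{faithful} if it takes nonzero sums of elements $yy^*$ to nonzero sums of the same kind, and \emph{minimal} if its kernel consists of sums of commutators. The trace of complex matrices has both properties. It is natural to ask which Leavitt path algebras $L_K(E)$ carry such traces.

Mesyan and Va\v{s}~\cite[Theorem 33]{MV} answered this question when $K$ is positive definite, $E$ is row-finite, and every infinite path of $E$ ends in a sink or a cycle. In that setting, a faithful trace with values in some $*$-ring exists exactly when $E$ is a no-exit graph, and it can then be chosen either minimal or $K$-valued. Va\v{s}~\cite{Vas} later reduced the existence of a faithful $K$-valued trace to that of a faithful graph trace, which is a positive solution of a possibly infinite linear system. She asked for a graph-theoretic condition equivalent to the existence of a faithful trace in general~\cite[Open Problem 4.17]{Vas}. Steinberg~\cite{St} gave a similar reduction, to invariant means, for complex algebras of Hausdorff ample groupoids. For real graph traces on row-finite graphs, Pask and Rennie~\cite[Section 3]{PR} found some necessary conditions and some sufficient ones. The problem of Va\v{s} can be read in two ways, according to whether the trace may take values in any $*$-ring or only in $K$, and we treat both.

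We first solve the problem completely in the former reading. For every graph $E$ and positive definite $K$, a faithful trace exists if and only if $E$ is a no-exit graph, and there is then one which is at once $K$-linear, minimal, and field-valued (Theorem~\ref{main}). We also settle the case where $K$ is not positive definite (Proposition~\ref{indefinite}), so that no hypothesis on $E$ or $K$ remains.

We then consider $K$-valued traces. We determine the fields over which the whole of~\cite[Theorem 33]{MV} holds for all countable graphs (Theorem~\ref{fields}). The fields of real and complex Puiseux series are among them, but $\R$ and $\C$ are not. For $\R$ and $\C$ we give a criterion valid for all graphs (Theorem~\ref{real}). For a countable no-exit graph it says that any two vertices are joined by only finitely many simple paths, and that each vertex either leads to a sink, an infinite emitter, or a cycle, or starts an infinite path along which certain ratios of path counts stay bounded.

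Finally, we show that these results are sharp in several respects. In particular, the countable graphs with a faithful real-valued trace form a complete analytic set (Proposition~\ref{analytic}), so no criterion that refers only to finite configurations can describe them. We do not obtain a general graph-theoretic criterion for $K$-valued traces over the remaining fields, such as $\Q$. Corollary~\ref{ends} covers a class of graphs, and Example~\ref{arithmetic} shows that in general the arithmetic of $K$ intervenes.

Definitions are recalled, and borrowed techniques are credited, where they are first needed.

\section{Involutions and Leavitt Path Algebras}

Rings need not be unital, and $[A,A]$ denotes the additive subgroup of a ring $A$ generated by the commutators. Our terminology follows~\cite{MV}.

\begin{definition}
A \emph{trace} is an additive map $t : A \to R$ between rings such that $t(yz)=t(zy)$ for all $y,z \in A$. It is \emph{minimal} if its kernel is $[A,A]$.

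In a $*$-ring we write $z \geq 0$ if $z$ is a finite sum of elements $yy^*$, and $z>0$ if moreover $z \neq 0$. The ring is \emph{positive definite} if $\sum_i y_iy_i^*=0$ forces every $y_i=0$. A trace $t$ between $*$-rings is \emph{faithful} if $z>0$ implies $t(z)>0$.
\end{definition}

For a field $K$ with involution, set $K_0=\{a \in K \mid a^*=a\}$ and $P=\{a \in K \mid a \geq 0\}$. The fields $\Q$ and $\R$ carry the identity involution, and $\C$ carries complex conjugation.

Suppose that $K$ is positive definite. Then $K$ has characteristic zero, and $P \subseteq K_0$ is closed under sums and products, contains the squares of $K_0$, and does not contain $-1$. Hence $P$ contains the nonnegative rationals and the inverses of its nonzero elements, and writing $a \leq b$ for $b-a \in P$ defines a partial order on $K_0$. By the Artin--Schreier theory (see~\cite[Chapter 1]{Lam}), this order extends to a total order $\preceq$ that makes $K_0$ an ordered field. We call such an order \emph{admissible}. If $K \neq K_0$, then $K=K_0 \oplus jK_0$ for some $j \neq 0$ with $j^*=-j$.

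\begin{lemma} \label{closure}
Let $K$ be a positive definite field and $\preceq$ an admissible order. Then $K$ is a $*$-subfield of a positive definite field $K'$ in which every $a \in K_0$ with $a \succ 0$ has the form $bb^*$.
\end{lemma}

\begin{proof}
Let $F$ be the real closure of $(K_0,\preceq)$. If $K=K_0$, take $K'=F$ with the identity involution. Otherwise take $K'=F(i)$, where $i^2=-1$ and $i^*=-i$. Since $j^2=-jj^*$ and $jj^* \succ 0$, the assignment $j \mapsto i\sqrt{jj^*}$ embeds $K$ in $K'$ and respects the involutions.
\end{proof}

A \emph{graph} $E$ consists of a set $E^0$ of vertices, a set $E^1$ of edges, and source and range maps $\so,\ra : E^1 \to E^0$. It is \emph{countable} if both sets are. A vertex is a \emph{sink} if it emits no edges, an \emph{infinite emitter} if it emits infinitely many, and \emph{regular} otherwise. A graph without infinite emitters is \emph{row-finite}.

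A \emph{path} is a vertex or a sequence of edges $e_1 \cdots e_n$ with $\ra(e_i)=\so(e_{i+1})$, and infinite paths are defined likewise. A vertex $v$ \emph{connects to} $w$ if there is a path from $v$ to $w$. A path is \emph{simple} if it visits no vertex twice. A \emph{cycle} is a closed path of positive length whose edges have distinct sources. We call $E$ a \emph{no-exit graph} if every vertex on a cycle emits exactly one edge. In such a graph, a path that meets a cycle never leaves it.

\begin{definition}
The \emph{Leavitt path algebra} $L_K(E)$ is the $K$-algebra generated by pairwise orthogonal idempotents $v \in E^0$ and elements $e,e^*$ $(e \in E^1)$, subject to
\begin{gather*}
\so(e)e=e=e\ra(e), \qquad \ra(e)e^*=e^*=e^*\so(e), \qquad e^*e=\ra(e),\\
e^*f=0 \text{ for } e \neq f, \qquad v=\sum_{e \in \so^{-1}(v)} ee^* \text{ for regular } v.
\end{gather*}
\end{definition}

We use the following standard facts (see~\cite{AAS}). The vertices are nonzero in $L_K(E)$. The algebra is $\Z$-graded, with $\deg e=1$ and $\deg e^*=-1$. It is spanned by the elements $pq^*$, where $p$ and $q$ are paths, and an involution on $K$ extends to it by $(apq^*)^*=a^*qp^*$.

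The next lemma is essentially known. It combines the passage to finite subgraphs in~\cite{AG} and~\cite[Section 4]{Vas} with the matrix decomposition in~\cite{AAPS}. We give a direct proof. Here $K[x,x^{-1}]$ has the involution with $x^*=x^{-1}$, and matrix rings have the $*$-transpose.

\begin{lemma} \label{local}
Let $K$ be a field with involution, $E$ a no-exit graph, and $X \subseteq L_K(E)$ a finite set. Then $X$ lies in a $*$-subalgebra which is $K$-linearly $*$-isomorphic to a finite direct sum $\bigoplus_{w} \M_{n_w}(D_w)$, where each $n_w$ is finite and each $D_w$ is $K$ or $K[x,x^{-1}]$.
\end{lemma}

\begin{proof}
Choose a finite subgraph $F$ such that $X$ lies in the $*$-subalgebra $A$ generated by $F^0 \cup F^1$. Pick one vertex on each cycle of $F$ (cycles being taken up to rotation), and let $B$ be the set of chosen vertices. For $w \in B$ let $c_w$ be the cycle based at $w$. Since it has no exit, $c_w^*c_w=w=c_wc_w^*$, and we write $c_w^0=w$ and $c_w^{-k}=(c_w^*)^k$. Define self-adjoint idempotents
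$$h_v=v \quad (v \in B), \qquad h_v=v-\sum_{e \in F^1,\ \so(e)=v} ee^* \quad (v \in F^0 \setminus B),$$
and let $W=\{w \in F^0 \mid h_w \neq 0\}$. On each cycle of $F$, the chosen vertex is the only one in $W$.

Let $\Pi$ be the set of paths in $F$ that have no edge with source in $B$. Such paths contain no cycle, so $\Pi$ is finite. Let $\Pi_w$ consist of those ending at $w$. For $w,w' \in W$, $p \in \Pi_w$, and $q \in \Pi_{w'}$ we have
\begin{equation} \label{orth}
h_wp^*qh_{w'}=h_w \text{ if } p=q, \qquad h_wp^*qh_{w'}=0 \text{ if } p \neq q.
\end{equation}
Indeed, $p^*q=0$ unless one of the paths extends the other. If $q=pr$ with $r$ of positive length, then $w \notin B$, and so $h_wr=0$. The other case is symmetric. Also, iterating the identity $v=h_v+\sum_{e \in F^1,\, \so(e)=v} e\ra(e)e^*$, valid for $v \notin B$, gives
\begin{equation} \label{expand}
v=\sum_{w \in W} \ \sum_{p \in \Pi_w,\ \so(p)=v} ph_wp^* \qquad (v \in F^0).
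\end{equation}

Set $D_w=K[x,x^{-1}]$ for $w \in B$ and $D_w=K$ for $w \in W \setminus B$, and index the matrix units $e_{pq}$ of $\M_{|\Pi_w|}(D_w)$ by $\Pi_w$. Define a $K$-linear map $\varphi : \bigoplus_{w \in W} \M_{|\Pi_w|}(D_w) \to A$ by $e_{pq} \mapsto ph_wq^*$ for $w \notin B$, and $x^ke_{pq} \mapsto pc_w^kq^*$ for $w \in B$. By~\eqref{orth}, $\varphi$ is a $*$-homomorphism. It is injective, because multiplying by $h_wp^*$ on the left and $qh_w$ on the right isolates a single matrix entry, and the elements $c_w^k$ are nonzero and of distinct degrees.

The image of $\varphi$ contains $F^0$, by~\eqref{expand}. Let $e \in F^1$. If $\so(e) \notin B$, then $ep \in \Pi$ for every $p \in \Pi$ with source $\ra(e)$, so applying~\eqref{expand} to $\ra(e)$ shows that $e$ is in the image. If $\so(e)=w \in B$, then $c_w=ep$ with $p \in \Pi_w$ and $pp^*=\ra(e)$, so $e=c_wp^*$ is in the image as well. Thus $\varphi$ is onto.
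\end{proof}

\section{Faithful Minimal Traces}

Each subalgebra in Lemma~\ref{local} has a faithful $K$-valued trace, but it may be impossible to choose these traces compatibly. An ultraproduct makes compatibility unnecessary. To obtain minimality as well, we first perturb the local traces.

\begin{lemma} \label{perturb}
Let $K$ be a positive definite field, $\preceq$ an admissible order, $A=\bigoplus_w \M_{n_w}(D_w)$ as in Lemma~\ref{local}, and $X \subseteq A$ a finite set. Then there is a $K$-linear trace $t : A \to K$ with the following properties.
\begin{enumerate}
\item[$(1)$] For all $y \in X \setminus \{0\}$ we have $t(yy^*) \in K_0$ and $t(yy^*) \succ 0$.
\item[$(2)$] For all $y \in X \setminus [A,A]$ we have $t(y) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\bigoplus_w D_w$, and let $T : A \to D$ act as the usual trace on each summand. Then $T$ commutes with $*$, and its kernel is $[A,A]$ (see e.g.,~\cite[Corollary 14]{MV}). Let $\lambda : D \to K$ add up the constant terms of the components. For $y \in A$, the element $\lambda(T(yy^*))$ is the sum of $aa^*$ over all coefficients $a$ of all entries of $y$. Hence $\lambda(T(yy^*)) \succ 0$ when $y \neq 0$.

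Let $D_0=\{d \in D \mid d^*=d\}$, and let $H$ be the $K_0$-vector space of $K$-linear maps $\mu : D \to K$ with $\mu(D_0) \subseteq K_0$. No nonzero element of $D$ is annihilated by all of $H$. This is clear if $K=K_0$. Otherwise $D=D_0 \oplus jD_0$, so a $K_0$-basis of $D_0$ is a $K$-basis of $D$, and its coordinate functions lie in $H$. A vector space over an infinite field is not a finite union of proper subspaces. Hence some $\mu \in H$ satisfies $\mu(T(y)) \neq 0$ for all $y \in X \setminus [A,A]$.

Consider $t=(\lambda+\varepsilon\mu) \circ T$, with $\varepsilon \in K_0$. Since $X$ is finite and $T(yy^*) \in D_0$, property (1) holds for all sufficiently small $\varepsilon \succ 0$. Property (2) excludes only finitely many values of $\varepsilon$.
\end{proof}

In the following theorem, conditions (2)--(6) are those of~\cite[Theorem 33]{MV}.

\begin{theorem} \label{main}
Let $K$ be a field with a positive definite involution, and let $E$ be an arbitrary graph. Then the following are equivalent.
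\begin{enumerate}
\item[$(1)$] $L_K(E)$ has a faithful minimal $K$-linear trace with values in a positive definite field that contains $K$ as a $*$-subfield.
\item[$(2)$] $L_K(E)$ has a faithful $K$-linear trace with values in a $K$-algebra with involution.
\item[$(3)$] $L_K(E)$ has a faithful minimal $K$-linear trace with values in a $K$-algebra with involution.
\item[$(4)$] $L_K(E)$ has a faithful minimal trace with values in a $*$-ring.
\item[$(5)$] $L_K(E)$ has a faithful trace with values in a $*$-ring.
\item[$(6)$] $E$ is a no-exit graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies each of (2)--(4), and each of these implies (5).

$(5) \Rightarrow (6)$ This is~\cite[Proposition 29(6)]{MV}, and can be seen as follows. Suppose that $c$ is a cycle based at $v$, and that $v$ emits an edge $f$ other than the first edge of $c$. Then $z=v-cc^*$ satisfies $z=zz^*$ and $zf=f$, so $z>0$. But $z=c^*c-cc^*$ is annihilated by every trace.

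$(6) \Rightarrow (1)$ Write $L=L_K(E)$, fix an admissible order on $K_0$, and let $K'$ be as in Lemma~\ref{closure}. Let $I$ be the set of finite subsets of $L$. The sets $\{X \in I \mid y \in X\}$, for $y \in L$, have the finite intersection property, so they all belong to some ultrafilter $\mathcal{U}$ on $I$. Let $R=(K')^I/\mathcal{U}$, with the coordinatewise involution. By \L o\'s's theorem, $R$ is a positive definite field, and it contains $K$ as a $*$-subfield.

For each $X \in I$ choose $A_X \supseteq X$ as in Lemma~\ref{local}, and $t_X : A_X \to K$ as in Lemma~\ref{perturb}. Put $t_X(y)=0$ for $y \in L \setminus A_X$, and let $t(y) \in R$ be the class of $(t_X(y))_{X \in I}$. Any two elements of $L$ lie in $A_X$ for $\mathcal{U}$-almost all $X$, and therefore $t : L \to R$ is a $K$-linear trace.

If $y \notin [L,L]$, then $t_X(y) \neq 0$ whenever $y \in X$, since $[A_X,A_X] \subseteq [L,L]$. Hence $t(y) \neq 0$, and $t$ is minimal.

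If $y \neq 0$, then whenever $y \in X$ we have $t_X(yy^*)=b_Xb_X^*$ for some nonzero $b_X \in K'$. Hence $t(yy^*)=bb^*$ for some nonzero $b \in R$. Every $z>0$ in $L$ is a nonempty sum of elements $yy^*$ with $y \neq 0$. As $R$ is positive definite, it follows that $t(z)>0$. Thus $t$ is faithful.
\end{proof}

By~\cite[Section 4]{Vas}, condition (6) also characterizes the directly finite Leavitt path algebras. The distinction drawn there between direct finiteness and the existence of a faithful trace therefore depends on restricting the values of the trace.

The other involutions are easily dealt with.

\begin{proposition} \label{indefinite}
Let $K$ be a field with an involution that is not positive definite, and let $E$ be a graph. Then each of the conditions $(2)$--$(5)$ of Theorem~\ref{main} holds if and only if every edge of $E$ is a loop and no vertex emits two edges.
\end{proposition}

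\begin{proof}
By hypothesis, $-1=\sum_i b_ib_i^*$ for some $b_i \in K$. For each edge $e$ we then have
$$ee^*-e^*e=ee^*+\sum_i (b_ie^*)(b_ie^*)^* \geq 0.$$
If a faithful trace exists, this commutator must vanish, that is, $ee^*=\ra(e)$. Multiplying by $\so(e)$ shows that $\so(e)=\ra(e)$. An edge $f \neq e$ with the same source would satisfy $f=ee^*f=0$, which is impossible.

Conversely, if $E$ has the stated form, then $L_K(E)$ is a direct sum of copies of $K$ and $K[x,x^{-1}]$. It is then commutative, and its identity map is a faithful minimal $K$-linear trace.
\end{proof}

\section{Traces with Values in the Ground Field}

The remaining condition in~\cite[Theorem 33]{MV} is the existence of a faithful $K$-linear trace $L_K(E) \to K$. We study it through graph traces, which go back to~\cite{Hj, Tom}. Unlike~\cite{Vas}, we include positivity in the definition.

\begin{definition} \label{graph-trace}
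Let $K$ be a positive definite field. A \emph{$K$-valued graph trace} on $E$ is a map $\delta : E^0 \to P$ such that
$$\delta(v) \geq \sum_{e \in J} \delta(\ra(e))$$
for every vertex $v$ and finite set $J \subseteq \so^{-1}(v)$, with equality when $v$ is regular and $J=\so^{-1}(v)$. It is \emph{faithful} if it vanishes nowhere.
\end{definition}

The elements $v$ and $v-\sum_{e \in J} ee^*$ are self-adjoint idempotents. So a faithful trace on a Leavitt path algebra, with values in a positive definite field, restricts to a faithful graph trace. The converse is part of~\cite[Theorem 3.6]{Vas}.

\begin{theorem}[Va\v{s}] \label{vas}
Let $K$ be a positive definite field and $E$ a graph. Then every faithful $K$-valued graph trace on $E$ extends to a faithful $K$-linear trace $L_K(E) \to K$.
\end{theorem}

We say that $a \in K_0$ has \emph{standard part} $\alpha \in \R$ if $r \leq a \leq s$ for all rationals $r<\alpha<s$. The elements having a standard part form a $\Q$-subspace, on which the standard part is $\Q$-linear. If $a$ has a positive standard part, then $a>0$.

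Two families of acyclic graphs will serve to test a field. The second is modeled on the continued fraction diagrams of Effros and Shen~\cite{ES}.

\begin{example} \label{chain}
Given a totally ordered set $\Lambda$, let $E_\Lambda$ have vertex set $\Lambda$, with a countably infinite set of edges from $q'$ to $q$ whenever $q<q'$. A faithful graph trace $\delta$ on $E_\Lambda$ satisfies $0<n\delta(q) \leq \delta(q')$ for all $q<q'$ and $n \geq 1$.
\end{example}

\begin{example} \label{fraction}
Let $\alpha>1$ be irrational, with continued fraction $[a_0;a_1,a_2,\dots]$. Let $E_\alpha$ have vertices $v_0,v_1,\dots$, with $a_n$ edges from $v_n$ to $v_{n+1}$ and one edge from $v_n$ to $v_{n+2}$. If $\delta$ is a faithful graph trace, then the elements $\rho_n=\delta(v_n)/\delta(v_{n+1})>0$ satisfy $\rho_n=a_n+\rho_{n+1}^{-1} \geq a_n$. Inversion reverses the order on $P \setminus \{0\}$, so $\rho_0$ lies above the even convergents of $\alpha$ and below the odd ones. Hence $\rho_0$ has standard part $\alpha$.
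\end{example}

These examples turn out to give the only constraints on the field.

\begin{theorem} \label{fields}
Let $K$ be a field with a positive definite involution. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] For every countable no-exit graph $E$ there is a faithful $K$-linear trace $L_K(E) \to K$.
\item[$(2)$] Every real number is the standard part of an element of $K_0$, and there are elements $\varepsilon_q>0$ of $K_0$ $(q \in \Q)$ such that $n\varepsilon_q \leq \varepsilon_{q'}$ for all $q<q'$ and $n \geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$ Example~\ref{chain}, with $\Lambda=\Q$, supplies the $\varepsilon_q$. By Example~\ref{fraction}, every irrational $\alpha>1$ is a standard part, and these numbers span $\R$ over $\Q$.

$(2) \Rightarrow (1)$ By Theorem~\ref{main}, applied to $L_\Q(E)$, there is a faithful graph trace $\delta$ on $E$ with values in some positive definite field $R$. Fix an admissible order $\preceq$ on $R_0$, and let $V$ be the $\Q$-span of $\delta(E^0)$, a countable totally ordered $\Q$-vector space. It suffices to find a $\Q$-linear map $\varphi : V \to K_0$ such that $y \succ 0$ implies $\varphi(y)>0$. For then $\varphi \circ \delta$ is a faithful $K$-valued graph trace, and Theorem~\ref{vas} applies.

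For nonzero $y \in V$ let $[y]$ be its archimedean class, so that $[y] \leq [z]$ if and only if $|y| \preceq n|z|$ for some $n$. The classes form a countable totally ordered set, which we may identify with a subset of $\Q$. Choose $u_\gamma \succ 0$ in each class $\gamma$. On the subspace $\{0\} \cup \{y \mid [y] \leq \gamma\}$, the formula
$$\pi_\gamma(y)=\sup\{r \in \Q \mid ru_\gamma \preceq y\}$$
defines an order-preserving $\Q$-linear map to $\R$, with kernel $\{0\} \cup \{y \mid [y]<\gamma\}$.

We claim that $V$ has a basis $B$ such that, for each $\gamma$, the numbers $\pi_\gamma(b)$ with $b \in B$ and $[b]=\gamma$ are linearly independent over $\Q$. (This is a case of a theorem of Brown~\cite{Br}.) Suppose that a finite independent set $B'$ has this property and that $y \notin \operatorname{span} B'$. Elements of distinct classes are linearly independent, so the coset $y+\operatorname{span} B'$ meets only finitely many classes. Choose $b$ in this coset with least class $\gamma$. If $\pi_\gamma(b)=\sum_i r_i\pi_\gamma(b_i)$, with $r_i \in \Q$ and $b_i \in B'$ of class $\gamma$, then $b-\sum_i r_ib_i$ would lie in the coset and have smaller class. So $B' \cup \{b\}$ has the property, and its span contains $y$. Running through an enumeration of $V$ proves the claim.

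For $b \in B$ choose $a_b \in K_0$ with standard part $\pi_{[b]}(b)$, and set $\varphi(b)=a_b\varepsilon_{[b]}$. Suppose that $y=\sum_b r_bb \succ 0$, and let $\gamma$ be the largest class of an element $b$ with $r_b \neq 0$. Then $\pi_\gamma(y)=\sum_{[b]=\gamma} r_b\pi_\gamma(b)$ is nonzero, and hence positive. If $[b]<\gamma$, then $a_b\varepsilon_{[b]}/\varepsilon_\gamma$ has standard part $0$, because $a_b$ lies between two integers and $0<\varepsilon_{[b]}/\varepsilon_\gamma \leq 1/n$ for all $n$. Thus $\varphi(y)/\varepsilon_\gamma$ has standard part $\pi_\gamma(y)>0$, and so $\varphi(y)>0$.
\end{proof}

\begin{corollary} \label{puiseux}
Let $K$ be a positive definite field such that $K_0$ is real closed and properly contains $\R$, and let $E$ be a countable graph. Then there is a faithful $K$-linear trace $L_K(E) \to K$ if and only if $E$ is a no-exit graph.
\end{corollary}

\begin{proof}
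Here $\leq$ is the unique order of $K_0$, and it is not archimedean. Choose $a \in K_0$ larger than every integer, set $\varepsilon_q=a^q$, and apply Theorems~\ref{fields} and~\ref{main}.
\end{proof}

For instance, $K$ may be the field of Puiseux series over $\R$ or $\C$, with the involution acting on the coefficients.

\section{Real and Complex Traces}

We now take $K=\R$ or $K=\C$. In both cases $P=[0,\infty)$, and we speak simply of \emph{real} graph traces. The no-exit condition is no longer sufficient~\cite[Examples 35 and 36]{MV}, and it becomes necessary to count paths.

\begin{definition}
Let $E$ be a no-exit graph. A vertex is \emph{terminal} if it is a sink, is an infinite emitter, or lies on a cycle. We write $N(v,w)$ for the number of simple paths from $v$ to $w$, so that $N(v,v)=1$, and call $E$ \emph{path-finite} if all these numbers are finite.

Suppose that $E$ is path-finite. A simple infinite path with vertices $w_0,w_1,\dots$ is \emph{tame} if
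$$\sup_n \frac{N(v,w_n)}{N(w_0,w_n)}<\infty \quad \text{for every } v \in E^0.$$
A list of vertices $u_1,\dots,u_m$ is \emph{dominated} by a list $v_1,\dots,v_n$ $($where $m,n \geq 0$ and repetitions are allowed$)$ if $\sum_i N(u_i,w) \leq \sum_j N(v_j,w)$ for every terminal vertex $w$ and for all but finitely many other vertices $w$.
\end{definition}

Cycles can be removed from the discussion. Given a no-exit graph $E$, collapse each cycle, together with its edges, to a single sink. This gives an acyclic graph $\overline{E}$ and a surjection $v \mapsto \overline{v}$ on vertices. A simple path that reaches a cycle can be continued simply to a given vertex of that cycle in exactly one way from its point of entry. Hence $N(v,w)=N(\overline{v},\overline{w})$. Moreover, $v$ is terminal if and only if $\overline{v}$ is, and the two graphs have the same simple infinite paths. Graph traces are constant on cycles, so those on $E$ are exactly the maps $v \mapsto \delta(\overline{v})$, with $\delta$ a graph trace on $\overline{E}$.

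In a path-finite acyclic graph all paths are simple, and
\begin{equation} \label{green}
N(v,w)-\sum_{e \in \so^{-1}(v)} N(\ra(e),w)=
\begin{cases} 1 & \text{if } v=w,\\ 0 & \text{if } v \neq w. \end{cases}
\end{equation}
Thus $N(\cdot,w)$ meets all the requirements of Definition~\ref{graph-trace}, except for the equality at $w$ when $w$ is regular.

In the language of potential theory, $N$ is a Green function and the ratios defining tameness are Martin kernels. The idea of following such ratios along a random path is due to Doob~\cite{Do}. It also underlies the ergodic method of Vershik and Kerov~\cite{VK} and Thomsen's work on weights on graph $C^*$-algebras~\cite{Th}. We prove the estimate we need directly, with no connectivity assumption.

Let $\delta$ be a faithful real graph trace on an acyclic graph. Then $\sum_{e \in \so^{-1}(y)} \delta(\ra(e)) \leq \delta(y)$ for each vertex $y$, so $y$ emits only countably many edges. Define a random path from $v$ as follows. At a vertex $y$ it takes the edge $e \in \so^{-1}(y)$ with probability $\delta(\ra(e))/\delta(y)$, and it stops with the remaining probability, which is zero if $y$ is regular. For $S \subseteq E^0$, let $H_v(S)$ be the probability that this path visits $S$, its initial vertex included.

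\begin{lemma} \label{walk}
Let $\delta$ be a faithful real graph trace on an acyclic graph $E$. Then the following hold.
\begin{enumerate}
\item[$(1)$] $N(v,w) \leq \delta(v)/\delta(w)$ for all $v,w \in E^0$.
\item[$(2)$] Let $S \subseteq E^0$, and let $a_v$ $(v \in E^0)$ be real numbers, almost all zero. If $\sum_v a_vN(v,w) \geq 0$ for all $w \in S$, then $\sum_v a_v\delta(v)H_v(S) \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The random path from $v$ begins with a given path from $v$ to $w$ with probability $\delta(w)/\delta(v)$. Since $E$ is acyclic, distinct paths from $v$ to $w$ give disjoint events. This proves (1).

For (2), first let $S$ be finite. Let $\eta(w)$ be the probability that the random path from $w$ does not visit $S$ after its initial vertex. A path that visits $S$ does so for a last time, and therefore
$$\delta(v)H_v(S)=\sum_{w \in S} N(v,w)\delta(w)\eta(w).$$
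Multiplying by $a_v$ and summing gives the assertion. In general, we may discard the vertices of $S$ that cannot be reached from any $v$ with $a_v \neq 0$. Then $S$ is countable, and we pass to the limit along an increasing sequence of finite sets with union $S$.
\end{proof}

The next lemma combines graph traces without enlarging their field of values.

\begin{lemma} \label{glue}
Let $k$ be a subfield of $\R$ and $E$ a countable graph. Suppose that for each $u \in E^0$ there is a real graph trace $\delta_u$ with values in $k$ and $\delta_u(u)>0$. Then $E$ has a faithful real graph trace with values in $k$.
\end{lemma}

\begin{proof}
If $E^0$ is finite, take $\sum_u \delta_u$. Otherwise write $E^0=\{u_1,u_2,\dots\}$, and let $C_n \subseteq \R^n$ be the convex cone generated by the restrictions of all the $\delta_u$ to $\{u_1,\dots,u_n\}$, with $C_0=\{0\}$. Let $U_n$ be the interior of $C_n$ in its linear span. Each coordinate is nonnegative and not identically zero on $C_n$, and so is positive on $U_n$. The projection $\R^{n+1} \to \R^n$ maps $C_{n+1}$ onto $C_n$, and hence $U_{n+1}$ onto $U_n$, since linear maps commute with taking relative interiors of convex sets~\cite[Theorem 6.6]{Ro}.

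Let $z \in U_n \cap k^n$. The points of $\operatorname{span} C_{n+1}$ lying over $z$ form an affine subspace defined over $k$, so those with coordinates in $k$ are dense in it. This subspace meets $U_{n+1}$ in a nonempty relatively open set. Hence $z$ extends to a point of $U_{n+1} \cap k^{n+1}$. By induction we obtain a map $\delta : E^0 \to k$ whose restrictions lie in the sets $U_n$. Each requirement of Definition~\ref{graph-trace} involves finitely many vertices and holds on $C_n$ for large $n$. So $\delta$ is a faithful graph trace.
\end{proof}

Here is our characterization. Condition (2) is in the spirit of Kelley's criterion~\cite{Kel} for a Boolean algebra to carry a strictly positive measure.

\begin{theorem} \label{real}
Let $K$ be $\R$ or $\C$, and let $E$ be an arbitrary graph. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] There is a faithful $K$-linear trace $L_K(E) \to K$.
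\item[$(2)$] $E$ is a path-finite no-exit graph, and its vertices can be labeled with positive integers $f(v)$ so that $\sum_i 1/f(u_i) \leq \sum_j f(v_j)$ whenever $u_1,\dots,u_m$ is dominated by $v_1,\dots,v_n$.
\end{enumerate}
If $E$ is countable, then these are also equivalent to the following.
\begin{enumerate}
\item[$(3)$] $E$ is a path-finite no-exit graph in which every vertex connects to a terminal vertex or is the source of a tame path.
\end{enumerate}
\end{theorem}

\begin{proof}
Each condition implies that $E$ is a no-exit graph, in the case of (1) by Theorem~\ref{main}. By Theorem~\ref{vas} and the remark before it, (1) is equivalent to the existence of a faithful real graph trace. None of the conditions changes on passing to $\overline{E}$, so we assume that $E$ is acyclic. Note that (1) implies path-finiteness, by Lemma~\ref{walk}(1).

$(1) \Rightarrow (2)$ Let $\delta$ be a faithful real graph trace, and choose integers $f(v) \geq \max\{\delta(v),1/\delta(v)\}$. Suppose that $\sum_i N(u_i,w) \leq \sum_j N(v_j,w)$ for all $w$ outside a finite set $Z$ of regular vertices. Almost surely a random path either has infinitely many vertices or stops at a terminal vertex, so $H_v(E^0 \setminus Z)=1$ for all $v$. Lemma~\ref{walk}(2) gives $\sum_i \delta(u_i) \leq \sum_j \delta(v_j)$, and the required inequality follows.

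$(2) \Rightarrow (1)$ We look for a graph trace in the compact space $\prod_{v \in E^0} [1/f(v),f(v)]$. Each requirement of Definition~\ref{graph-trace} is a closed condition on finitely many coordinates. So it suffices, given a finite set $Y \subseteq E^0$, to find a point of $Q=\prod_{v \in Y} [1/f(v),f(v)]$ that meets the requirements involving only vertices of $Y$.

Let $Z$ be the set of regular vertices in $Y$, and let $C \subseteq [0,\infty)^Y$ be the closed convex cone generated by the restrictions of the functions $N(\cdot,w)$, for $w \in E^0 \setminus Z$. By~\eqref{green}, every point of $C$ meets these requirements. Suppose that $C \cap Q=\emptyset$. By the separation theorem, some $a \in \R^Y$ satisfies $a \cdot c \geq 0$ for all $c \in C$ and $a \cdot q<0$ for all $q \in Q$. Both properties survive a small increase of the coordinates of $a$. So we may take $a$ to be rational, and then integral.

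Form a list $(u_i)$ by taking each $v$ with $a_v<0$ exactly $|a_v|$ times, and a list $(v_j)$ in the same way from the $v$ with $a_v>0$. The first list is dominated by the second. Let $q \in Q$ have $q_v=f(v)$ where $a_v>0$, and $q_v=1/f(v)$ elsewhere. Then $\sum_j f(v_j)-\sum_i 1/f(u_i)=a \cdot q<0$, contrary to (2). Hence $C$ meets $Q$.

From now on let $E$ be countable.

$(1) \Rightarrow (3)$ Let $\delta$ be a faithful real graph trace, and suppose that $u$ connects to no terminal vertex. Then the random path from $u$ is almost surely infinite. Fix $v \in E^0$, and for $m \geq 1$ let $S_m=\{w \mid N(v,w) \geq mN(u,w)\}$. By Lemma~\ref{walk}(2),
$$m\delta(u)H_u(S_m) \leq \delta(v)H_v(S_m) \leq \delta(v).$$
A path from $u$ along which $N(v,\cdot)/N(u,\cdot)$ is unbounded visits every $S_m$, so such paths form an event of probability zero. Since there are only countably many $v$, the random path from $u$ is almost surely tame.

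$(3) \Rightarrow (1)$ We verify the hypothesis of Lemma~\ref{glue} with $k=\R$. If $u$ connects to a terminal vertex $w$, take $\delta_u=N(\cdot,w)$. Otherwise, let $u=w_0,w_1,\dots$ be the vertices of a tame path. By a diagonal argument, a subsequence of the functions $N(\cdot,w_n)/N(u,w_n)$ converges pointwise to a real-valued function $\delta_u$, and $\delta_u(u)=1$. As the $w_n$ are distinct, \eqref{green} shows that each requirement of Definition~\ref{graph-trace} fails for at most one term of the sequence. Hence $\delta_u$ is a graph trace.
\end{proof}

For a countable row-finite graph, the faithful real graph traces correspond to the faithful, semifinite, lower semicontinuous, gauge invariant traces on $C^*(E)$~\cite[Proposition 3.9]{PR}. So condition (3) also characterizes the existence of such a trace.

For some graphs the same methods work over every positive definite field. An \emph{infinite sink} is a simple infinite path each of whose vertices emits just one edge. For row-finite graphs, the necessity of condition (3) below was observed in~\cite[Section 3]{PR}.

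\begin{corollary} \label{ends}
Let $E$ be a countable no-exit graph in which every vertex connects to a terminal vertex or to a vertex of an infinite sink. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] For every positive definite field $K$ there is a faithful $K$-linear trace $L_K(E) \to K$.
\item[$(2)$] There is a faithful $\R$-linear trace $L_\R(E) \to \R$.
\item[$(3)$] $E$ is path-finite, and each function $N(v,\cdot)$ is bounded on each infinite sink.
\end{enumerate}
\end{corollary}

\begin{proof}
Again we may assume that $E$ is acyclic. Clearly (1) implies (2). A graph trace is constant on an infinite sink, so (2) implies (3), by Lemma~\ref{walk}(1).

Assume (3). If $w$ is terminal, then $N(\cdot,w)$ is an integer-valued graph trace. If $w_0,w_1,\dots$ are the vertices of an infinite sink, then $N(v,w_n)$ is nondecreasing and bounded in $n$, so $\lim_n N(\cdot,w_n)$ is also an integer-valued graph trace. At each vertex one of these functions is positive. By Lemma~\ref{glue}, $E$ has a faithful graph trace with rational values. This is a faithful $K$-valued graph trace for every positive definite $K$, and (1) follows from Theorem~\ref{vas}.
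\end{proof}

\section{Sharpness of the Results}

Condition (3) of Theorem~\ref{real} asserts the existence of certain infinite paths, and one might hope to replace it with a condition on finite configurations. We show that this cannot be done.

Identify the graphs on a fixed countably infinite vertex set $\Omega$, without multiple edges, with the points of the Cantor space $\{0,1\}^{\Omega \times \Omega}$. By a \emph{tree} we mean a nonempty set of finite sequences of positive integers that is closed under taking initial segments. The trees having an infinite branch form a complete analytic subset of the space of trees~\cite[Theorem 27.1]{Kec}. A complete analytic set is neither Borel nor coanalytic.

\begin{proposition} \label{analytic}
Let $K$ be $\R$ or $\C$. The set of row-finite acyclic graphs $E$ on $\Omega$ for which there is a faithful $K$-linear trace $L_K(E) \to K$ is complete analytic.
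\end{proposition}

\begin{proof}
The pairs $(E,\delta)$, with $E$ row-finite and acyclic and $\delta \in \R^\Omega$ a faithful graph trace on $E$, form a Borel set. Our set is its projection, and hence is analytic. It remains to assign continuously to each tree $T$ a graph $E_T$ which belongs to our set exactly when $T$ has an infinite branch.

We read a binary word $0^{n_1}1 \cdots 0^{n_k}10^m$ in $k$ steps, starting from the empty sequence $\tau_0$. At step $i$, append $n_i$ to $\tau_{i-1}$. If the result lies in $T$, call it $\tau_i$. If not, let $\tau_i$ be empty, and say that the step \emph{fails}. Let $S_\infty$ be the set of words that end in $1$ and whose last step fails. For $k \in \N=\{0,1,\dots\}$, let $S_k$ be the set of words with exactly $k$ ones.

Call an infinite binary sequence \emph{good} if, for each $k \in \N \cup \{\infty\}$, only finitely many of its prefixes lie in $S_k$. This means that it has infinitely many ones and finitely many failing steps. The numbers read from a good sequence, once no further failures occur, form an infinite branch of $T$. Conversely, if $(m_1,m_2,\dots)$ is an infinite branch, then every word $s$ extends to the good sequence $s\,11\,0^{m_1}1\,0^{m_2}1\cdots$. Indeed, the second $1$ after $s$ is a step that reads the number $0$, so it fails, and no later step does.

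Let the vertices of $E_T$ be the binary words, together with symbols $y_{k,j}$ for $k \in \N \cup \{\infty\}$ and $j \in \N$. We identify this set with $\Omega$. A word $s$ emits one edge to $s0$ and one to $s1$. The vertex $y_{k,j}$ emits one edge to $y_{k,j+1}$ and one to each word of length $j$ in $S_k$. This graph is row-finite, acyclic, and path-finite, and it has no terminal vertices. The presence of a given edge depends on the membership in $T$ of finitely many sequences, so $T \mapsto E_T$ is continuous.

The path through $y_{k,j},y_{k,j+1},\dots$ is tame, since $N(v,y_{k,i}) \leq 1$ for all $v$ and $i$. An infinite path from a word $s$ runs through prefixes $w$ of an infinite sequence $\xi$ extending $s$. For such $w$ we have $N(s,w)=1$, and $N(s',w) \leq 1$ for all words $s'$. Also, $N(y_{k,j},w)$ is the number of prefixes of $w$ that lie in $S_k$ and have length at least $j$. So the path is tame if and only if $\xi$ is good. Thus $E_T$ satisfies condition (3) of Theorem~\ref{real} if and only if $T$ has an infinite branch.
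\end{proof}

A condition on adjacency that quantifies only over vertices, finite paths, finite sets of these, and integers defines a Borel set. Requiring in addition that \emph{every} infinite path have some Borel property defines a coanalytic set. So no condition of either kind is equivalent to condition (1) of Theorem~\ref{real}.

We end with three examples concerning the hypotheses of Theorems~\ref{main}, \ref{fields}, and~\ref{real}.

\begin{example}
Let $K$ be any positive definite field, and let $\Lambda$ be a totally ordered set with $|\Lambda|>|K|$. By Example~\ref{chain}, a faithful graph trace on the acyclic graph $E_\Lambda$ is injective, and so cannot take its values in $K$. Hence there is no $K$ for which the extension field in Theorem~\ref{main}(1) can always be avoided, or for which Theorem~\ref{fields}(1) holds without the word ``countable.''
\end{example}

\begin{example}
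Let $E$ have sinks $s_0,s_1,\dots$ and, for each function $g : \N \to \N \setminus \{0\}$, a vertex $v_g$ emitting $g(n)$ edges to $s_n$ for every $n$. This graph is acyclic and path-finite, and all its vertices are terminal. Suppose that $\delta$ is a faithful real graph trace, and choose $g$ with $g(n)\delta(s_n) \geq n$ for all $n$. Then $\delta(v_g) \geq n$ for all $n$, which is impossible. So in Theorem~\ref{real}, condition (3) does not imply (1) for uncountable graphs.
\end{example}

\begin{example} \label{arithmetic}
Let $K$ be a proper subfield of $\R$, with the identity involution, and choose a real number $\alpha>1$ outside $K$. The graph $E_\alpha$ of Example~\ref{fraction} has a faithful real graph trace, given by $\delta(v_0)=1$ and $\delta(v_{n+1})=\delta(v_n)/[a_n;a_{n+1},\dots]$. It therefore satisfies conditions (2) and (3) of Theorem~\ref{real}. But a faithful $K$-valued graph trace would have $\delta(v_0)/\delta(v_1)=\alpha \notin K$. Thus Theorem~\ref{real} holds for no proper subfield of $\R$.
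\end{example}

\end{document}
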